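# Bounds on the critical points of the elements from the quantum Coulomb equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** For electrons and classical nuclei of charge $z$ with the pure Coulomb interaction, we determine the equation of state up to factors independent of $z$ whenever $T+P^{2/5}\ge Cz^{4/11}$ in atomic units. This is far below the Thomas–Fermi scale $z^{4/3}$. It follows that a critical point with compressibility factor at most one has $T_c\le Cz^{4/11}$, $P_c\le Cz^{10/11}$ and $n_c\le Cz^{3/11}$.

---

A substance at its liquid-vapor critical point has no small parameter, and its critical constants are usually computed from fitted potentials. Trigger [1] started instead from electrons and nuclei with the pure Coulomb interaction. For heavy nuclei of charge number $z$, dimensional analysis gives

$$T_c=\frac{me^4}{\hbar^2}\,\tau(z),\qquad P_c=\frac{me^4}{\hbar^2a_0^3}\,\pi(z),\qquad n_c=\frac{\nu(z)}{a_0^3},\qquad a_0=\frac{\hbar^2}{me^2}.\tag{1}$$

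These expressions have no classical limit, but the argument leaves the three functions undetermined. The difficulty in bounding them is that a heavy atom has energy of order $z^{7/3}$, nearly all of it in inner shells that take no part in the transition.

The thermodynamic limit of Coulomb matter was established in [2,3], and its low-density limit at fixed $z$ in [4]. Stability of matter [5] and the Thomas–Fermi (TF) limit theorems [6,7] control the scales $T\sim z^{4/3}$, $n\sim z$ and above. Below these scales, Solovej [8] proved universal screening for Hartree–Fock atoms. OpenAI [9,10] recently proved the ionization conjecture for Schrödinger ground states, including the TF law for the charge of an ion at a given chemical potential. We know of no corresponding result for the pressure of bulk matter at positive temperature.

In this Letter we prove such a result. Put $\hbar=m=e=1$. Let $H_R$ be the Coulomb Hamiltonian, nuclear repulsion included, of spin-$\frac12$ electrons in a cube $\Lambda$ with Dirichlet walls and nuclei at $R=(R_1,\dots,R_N)$. The nuclei are classical, which corresponds to the neglect of the mass ratio in [1]. For $T>0$ and integer $z\ge1$ define

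$$P(\lambda)=\limsup_{|\Lambda|\to\infty}\frac T{|\Lambda|}\log\sum_N\frac{e^{\lambda N/T}}{N!}\int_{\Lambda^N}\mathrm{Tr}_{zN}\,e^{-H_R/T}\,dR ,$$

where the trace is over $zN$ electrons. The density $n$ of nuclei is any subgradient of this convex function, so coexisting phases are included. Set

$$\Theta=T+P^{2/5},\qquad z_*=\min\Big\{z,\ \big[P^{2/5}+T\log(e+T^{5/2}/P)\big]^{3/4}\Big\}.$$

Below, $c,C$ are positive constants independent of $z,T,P$, and $\asymp$ means equality up to such factors.

**Theorem.** *There is a universal $C_0$ such that every state with $\Theta\ge C_0z^{4/11}$ satisfies*

$$P\asymp n\,z_*\,\Theta\qquad\text{and}\qquad P>nT.\tag{2}$$

While $z_*<z$, this law does not contain $z$. It reads $P\asymp n^{10/3}$ in cold dense matter and $P\asymp nT[T\log(T^{5/2}/P)]^{3/4}$ in hot dilute matter. These are the orders of magnitude given by the TF model [11], here derived from the Schrödinger Hamiltonian.

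The van der Waals relation $P_c=3n_cT_c/8$, used in [1], suggests the hypothesis $P_c\le n_cT_c$. This hypothesis alone bounds all three functions in (1).

**Corollary.** *Every state with $P\le nT$ has $T\le Cz^{4/11}$, $P\le Cz^{10/11}$ and $n\le Cz^{3/11}$. In particular, a critical point with $P_c\le n_cT_c$ has*

$$\tau(z)\le Cz^{4/11},\qquad \pi(z)\le Cz^{10/11},\qquad \nu(z)\le Cz^{3/11}.\tag{3}$$

*Without any such hypothesis, the densities of phases coexisting at $\Theta\ge C_0z^{4/11}$ differ by at most a universal factor.*

Only the bound on $n$ needs comment. Since $n$ increases along an isotherm, it follows from (2) at $P^{2/5}=C_0z^{4/11}$.

The proof of the theorem borrows three ideas. Screened potentials are compared from scale to scale, as in [8]. Outer electrons are cut out and the remaining core is conditioned on their positions, as in [9,10]. Nuclei are separated by a trial potential built on Voronoi cells, as in [12]. No result of [9,10] is assumed. The new steps are a stability estimate for the free energy of an arbitrary core, a bound on the fluctuations of its field, and their use in bulk matter.

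***Nearly free electrons.*** Let $g(P)$ be the inverse function of $P(\lambda)$. It is concave, so for $P_1<P<P_2$

$$\frac{g(P_2)-g(P)}{P_2-P}\le\frac1n\le\frac{g(P)-g(P_1)}{P-P_1}.\tag{4}$$

Let $P_0$ and $g_0$ refer to the neutral ideal mixture. For $0<t<1$,

$$P_0(\lambda)\le P(\lambda)\le(1-t)^{-3/2}P_0(\lambda+Cz^{7/3}/t).\tag{5}$$

The upper bound uses stability of matter [5]: a fraction $t$ of the kinetic energy plus the Coulomb energy is at least $-Cz^{7/3}N/t$.

For the lower bound, move the canonical ideal Fermi gas from a torus into $\Lambda$ by a cutoff $\chi$ whose squared periodic translates sum to one. Distribute the nuclei independently with density proportional to $\chi^2$. Every Slater determinant in this state has the same density, which cancels the mean nuclear charge. The mean Coulomb energy is therefore nonpositive, and the cutoff costs only a surface term.

By (5), $P(\lambda)$ is finite and increases from $0$ to $\infty$, and

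$$g_0((1-t)^{3/2}P)-Cz^{7/3}/t\le g(P)\le g_0(P).$$

For the ideal mixture $Pg_0'(P)\asymp z\Theta$ and $Pg_0'(P)\ge2T$. Use (4) with $t=1/2$, $P_1=P/2$ and $P_2/P$ a large constant. This gives

$$P/n\asymp z\Theta\quad\text{if }\Theta\ge c\,z^{4/3},\tag{6}$$

for any fixed $c>0$, with constants depending on $c$. Taking instead $P_2/P$ close to one and $t$ small gives

$$P/n\ge\tfrac34\max(2T,cz\Theta)-Cz^{7/3}.$$

Hence $P>nT$ for $\Theta\ge Cz^{4/3}$. This proves the theorem for any bounded range of $z$. For large $z$ the second assertion in (2) follows from the first, because $z_*\ge z^{3/11}$.

***The reference ion.*** Let $-\omega<0$ be an auxiliary electron chemical potential. Put $\ell=\max(\omega^{-1/4},z^{-1/3})$ and $k=\ell^{-3}$, and assume

$$T\ell^4\le\delta,\qquad z\ell^{11}\le\delta.\tag{7}$$

For small $\delta$ this makes $z$ large and $\ell$ small, and it gives $k\ge z^{3/11}$.

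We shall choose constants in the order $K_1,\varepsilon,K,\theta,\delta$. Until they are fixed, $c$ and $C$ do not depend on them. A factor $o(1)$ can be made arbitrarily small by the choice of $\theta$ and then $\delta$.

Let $\Pi_0(u)=2^{5/2}u_+^{5/2}/15\pi^2$ be the pressure of the cold Fermi gas. Put $\Pi=(1+C_1\theta)\Pi_0$, with $C_1$ fixed in Lemma 1, and write $4\pi\Pi'(u)=\kappa u_+^{3/2}$. Let $\psi_0$ be the TF ion potential: it behaves as $z/|x|$ at the origin, vanishes at infinity, and solves

$$\Delta\psi=\kappa(\psi-\omega)_+^{3/2}.\tag{8}$$

The neutral potential $\varphi$, for which $\omega=0$, satisfies $\varphi(t)\asymp\min(z/t,t^{-4})$. Also $t^4\varphi(t)\to a=(12/\kappa)^2$ as $z^{1/3}t\to\infty$ [6]. By comparison, $\varphi\le\psi_0\le\varphi+\omega$. So there are $L_0\ge1$ and $c_0>0$ with

$$\psi_0(t)-\omega\ge0.99\,at^{-4}\qquad(L_0z^{-1/3}\le t\le c_0\omega^{-1/4}).\tag{9}$$

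The enclosed charge $Q(t)=-t^2\psi_0'(t)$ decreases, so $t\psi_0(t)\le Q(t)\le t\psi_0(t/2)$. Its limit is $\omega t_0$, where $\psi_0(t_0)=\omega$. These facts give

$$Q(t)\asymp q(t):=\min(z,\ t^{-3}+k).$$

Fix a universal $L\ge2$ such that $r_*=L\ell$ satisfies $\psi_0(r_*/4)\le\omega/4$.

***Cores.*** A *core* of radius $r\in[z^{-1/3},r_*]$ is a finite-energy electron state $\Gamma$ in the ball $|x|<r$, with Dirichlet walls, that commutes with the particle number $\mathcal N$. We also allow $r=0$, meaning the empty core, and write $\hat r=\max(r,z^{-1/3})$. Let $\rho_\Gamma$ be the density, $S$ the entropy, and $D(f)=\frac12\iint f(x)f(y)/|x-y|$. Define

$$F(\Gamma)=\Big\langle\sum_i\Big(-\tfrac12\Delta_i-\frac z{|x_i|}+\omega\Big)+\sum_{i<j}\frac1{|x_i-x_j|}\Big\rangle-TS(\Gamma),$$

$$F_r(\Gamma)=F(\Gamma)-\frac Br\int_{|x|>r/2}\rho_\Gamma,\qquad V_\Gamma=\frac z{|x|}-\rho_\Gamma*\frac1{|x|}.$$

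Here $B=C\theta^{-6}$ and $F_0=0$. We surround the core by a TF density $\sigma\ge0$ on $\Omega_r=\{|x|\ge(1-4\theta)r\}$, with energy

$$J_r(\Gamma,\sigma)=\int\Pi^*(\sigma)-\int(V_\Gamma-\omega)\sigma+D(\sigma),$$

where $\Pi^*$ is the Legendre transform of $\Pi$. The minimizer of this convex functional is $\sigma_\Gamma=\Pi'(\psi_\Gamma-\omega)$ on $\Omega_r$, with $\psi_\Gamma=V_\Gamma-\sigma_\Gamma*|x|^{-1}$. It satisfies

$$J_r(\Gamma,\sigma_\Gamma)=-D(\sigma_\Gamma)-\int_{\Omega_r}\Pi(\psi_\Gamma-\omega),\qquad J_r(\Gamma,\sigma)\ge J_r(\Gamma,\sigma_\Gamma)+D(\sigma-\sigma_\Gamma).\tag{10}$$

Put

$$\mathcal E_r(\Gamma)=F_r(\Gamma)+J_r(\Gamma,\sigma_\Gamma),\qquad E_r=\inf_\Gamma\mathcal E_r(\Gamma),\qquad W(\Gamma)=\mathcal E_r(\Gamma)-E_r.$$

We never need the value of $E_r$, since it cancels in (4). The deviation from the reference ion is $w_\Gamma=\psi_\Gamma-\psi_0$, which vanishes for $r=0$. For $r>0$ we measure it by

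$$Y(\Gamma)=r^{-3}\int_{r/8<|x|<3r}|w_\Gamma|.$$

The following bounds hold:

- (a) $\psi_\Gamma\le\omega+C|x|^{-4}$ for $|x|\ge2r$, and $\psi_\Gamma\le Ck/|x|$ for $|x|\ge2r_*$.
- (b) $\psi_\Gamma\le\psi_0(r/4)+CY$ for $|x|\ge r/2$.
- (c) $|w_\Gamma|\le CYr/|x|$ for $|x|\ge2r$.
- (d) $\int_{|x|>r/2}\rho_\Gamma\le C(r^{-3}+rY)$ and $\langle\mathcal N\rangle\le z+CrY$.

The first bound in (a) is the Keller–Osserman estimate for (8). The second follows from it by the maximum principle if $\ell=\omega^{-1/4}$, and from $\psi_\Gamma\le z/|x|$ otherwise. For (b) and (c), note that $\psi_\Gamma$ is subharmonic off the origin and $|w_\Gamma|$ is subharmonic for $|x|>r$. Apply the mean-value inequality on the inner sphere and the maximum principle outside it.

The first bound in (d) follows by testing Poisson's equation with a cutoff. For the second, the mean of $\psi_\Gamma$ over $|x|=2r$ lies between $-CY$ and $(z-\langle\mathcal N\rangle)/2r$.

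***Cutting out the cores.*** Consider nuclei $R_j$ in a cube or ball $\Lambda$. Let $d(x)$ be the distance to the nearest nucleus, and let $s_j=\min(z,\frac12\min_{i\ne j}|R_i-R_j|)$. Choose core radii $r_j\le s_j/8$ and set

$$\Omega=\{x:\ \mathrm{dist}(x,\Lambda)\le4\theta d(x),\ \ |x-R_j|\ge(1-4\theta)r_j\ \text{for all }j\}.$$

In each layer $(1-\theta)r_j<|x-R_j|<r_j$ put $\alpha=\pi t^3/2$, where $t$ increases linearly in $|x-R_j|$ from $0$ to $1$. Put $\alpha=0$ inside the layers and $\alpha=\pi/2$ outside.

The second quantization of the isometry $f\mapsto f\cos\alpha\oplus f\sin\alpha$ labels each electron of a state $\Gamma$ as a core electron or an outer electron [3]. It preserves the entropy and the distribution of positions. Let $X$ be the random set of positions of the outer electrons. Given $X$, the cores have a joint state $\Gamma_X$ with marginals $\Gamma_j$.

Write $V_X=\sum_jV_{\Gamma_j}(\cdot-R_j)$. Let $U_X$ be the expected interaction in $\Gamma_X$ between different cores, nuclei included. Let $\sigma_X$ be the density obtained by spreading each $x\in X$ uniformly over the ball $B(x,\theta d(x))$.

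**Lemma 1.** *Let $\psi_X$ be a potential depending on $X$. Suppose that, on $\Omega$, it equals $\psi_0(d)$ where $d\ge z$ and in the Voronoi cells with $r_j=0$, and is at most $Ck/d$ where $d\ge2r_*$. Then*

$$\begin{aligned}\langle H_R+\omega\mathcal N\rangle-TS(\Gamma)\ge{}&\mathbb E\Big[\sum_jF_{r_j}(\Gamma_j)+U_X+D(\sigma_X)-\int(V_X-\psi_X)\sigma_X-\int_\Omega\Pi(\psi_X-\omega)\Big]\\&-\sum_j\mathcal R_j-P_\omega|\Lambda|,\end{aligned}\tag{11}$$

*where $P_\omega=CT^{5/2}e^{-\omega/T}$ and*

$$\mathcal R_j=C_\theta(kT+\hat r_j^{-4})+C\theta^{1/2}z^{7/3}\mathbf 1_{r_j=0}=o(1)\,\hat r_j^{-7}.$$

*The bound remains true if a potential between $-B/d$ and $0$, supported outside the cores, is added to $H_R$.*

*Proof.* By Young's inequality, the localization error in layer $j$ is

$$\tfrac12|\nabla\alpha|^2\le r_j^{-5/2}\sin^2\alpha+B/r_j .$$

This fixes $B$. The part acting on core electrons is included in $F_{r_j}$. Monotonicity of mutual information under the measurement of $X$, followed by subadditivity, gives

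$$S(\Gamma)\le S(\Gamma^{\rm out})+\mathbb E\sum_jS(\Gamma_j).$$

Since $V_X$ is subharmonic off the nuclei, spreading the outer electrons lowers their energy in this potential. It also lowers their repulsion, apart from a self-energy at most $1/\theta d$ for each electron.

It remains to bound an ideal gas of outer electrons. Put $d_0=\theta^4z^{-1/3}$ and $\hat d=\max(d,d_0)$. An outer electron at $x$ has energy $\omega$, minus the average of $\psi_X$ over its ball, minus the errors just listed. For $d\ge d_0$ those errors are at most

$$h=C_\theta(\hat d^{-1}+\hat d^{-5/2}).$$

Partition space into dyadic cubes $\mathsf Q$ of side $b\asymp\theta^2\hat d$, and keep those accessible to outer electrons.

Cubes meeting $\{d<d_0\}$ occur only near nuclei with $r_j=0$, and the attraction there is at most $Cz/d$. We control it with a fraction $\theta$ of the kinetic energy and the Lieb–Thirring inequality [5]. The cost per such nucleus is $C\theta^{-3/2}z^{5/2}d_0^{1/2}=C\theta^{1/2}z^{7/3}$. In these cubes set $u_{\mathsf Q}=-\omega$. In every other cube let $-u_{\mathsf Q}(X)$ be the infimum of the potential energy described above.

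Impose Neumann walls between the cubes. Let $n_{\mathsf Q}$ be the occupation numbers. Let $f_{\mathsf Q}(n)$ and $\Phi_{\mathsf Q}(u)$ be the canonical free energy and $T$ times the logarithm of the grand partition function, for the remaining kinetic energy.

If $u_{\mathsf Q}$ depends on $X$, apply the Gibbs variational principle with $Tn_{\mathsf Q}-f_{\mathsf Q}(n_{\mathsf Q})$ added to the kinetic energy of that cube. The resulting partition function is $\sum_ne^{-n}<e$. Moreover

$$f_{\mathsf Q}(n)-n(u+T)\ge-\Phi_{\mathsf Q}(u+T)$$

for every $u$, including a random one. For the other cubes apply the variational principle directly.

The outer gas therefore contributes at least $-\mathbb E\sum\Phi_{\mathsf Q}(u_{\mathsf Q}+T)$, minus $T$ for each cube that depends on $X$. There are at most $C_\theta N\log z\le C_\theta Nk$ such cubes.

Let $p_T$ be the ideal Fermi pressure. Comparing the Neumann eigenvalue sum with an integral gives

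$$\Phi_{\mathsf Q}(u)\le(1+C\theta)|\mathsf Q|\,p_T(u+C/\theta b^2),$$

and this shift can be included in $h$. We use the elementary bounds

$$p_T(u+T+h)\le(1+\theta)\Pi_0(u)+C_\theta(T+h)^{5/2},\qquad p_T(u)\le CT^{5/2}e^{u/T}.$$

For $d\le C_2r_*$, with $C_2$ a large constant, use the first bound. Outside the innermost cubes, all smearing balls centered in $\mathsf Q$ lie in one ball $B_{\mathsf Q}\subset\Omega$ of radius $(1+C\theta)\theta d$. Counting volumes gives $\sum_{\mathsf Q}|\mathsf Q|\mathbf 1_{B_{\mathsf Q}}/|B_{\mathsf Q}|\le1+C\theta$. By Jensen's inequality the $\Pi_0$ terms sum to at most $\int_\Omega\Pi(\psi_X-\omega)$, if $C_1$ is large enough. The other terms cost

$$C_\theta(T^{5/2}r_*^3+\hat r_j^{-13/4})\le C_\theta(kT+\hat r_j^{-4})$$

per nucleus.

For $d\ge C_2r_*$ the attraction, including $h$, is at most $Ck/d\le\omega/2$, and we use the second bound. The region $d\ge k/T$ contributes $P_\omega|\Lambda|$. The rest contributes, per nucleus, at most

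$$CT^{5/2}(k/T)^3e^{-\omega/2T}\le CkT,$$

because $k\le\omega^{3/4}$. ∎

***Stability of the screened potential.*** The next estimate applies to every core, however far it is from equilibrium.

**Lemma 2.** *There is a universal $A$ with the following property. For each small $\varepsilon>0$, if $\theta$ and then $\delta$ are small enough, every $E_r$ is finite and every core of radius $r>0$ satisfies*

$$rY(\Gamma)^2\le\varepsilon r^{-7}+A\,W(\Gamma).\tag{12}$$

*If $r=0$ or $2r\le r'$, then also*

$$E_{r'}\le E_r+o(1)\,\hat r^{-7}.\tag{13}$$

*Proof.* We first prove (13), assuming (12) at radius $r$ when $r>0$. Take a core with $W$ arbitrarily small. For $r>0$, (12), (a), (b) and (d) give

$$\sigma_\Gamma\le C|x|^{-6},\qquad F-F_r\le CBr^{-4}.$$

For $r=0$ use $\psi_0\le z/|x|$ and (a).

Keep the part $\sigma_1$ of $\sigma_\Gamma$ in $r+\theta\hat r\le|x|\le(1-\theta)r'$ and the part $\sigma_2$ in $|x|\ge r'$. Deleting the remainder $\sigma_3$ raises $J_r$ by

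$$\int_{\{\sigma_3>0\}}\Pi(\psi_\Gamma-\omega)+D(\sigma_3)\le C\theta^{1/2}\hat r^{-7}.$$

Replace $\sigma_1$ by the usual quasi-free state built from coherent states [6], with a radial window of radius $\theta\hat r/2$. Its kinetic energy is at most

$$(1+C\theta)\int\Pi^*(\sigma_1)+C(\theta\hat r)^{-2}\int\sigma_1.$$

The window leaves the energy in the harmonic potential $V_\Gamma$ unchanged and lowers the repulsion. Exchange and the additional entropy have favorable signs. This state and $\Gamma$ together form a core of radius $r'$. Using $\sigma_2$ as its outer density proves (13).

We now prove (12) at radius $r'$ by induction. Put $r=0$ if $r'<KL_0z^{-1/3}$, and $r=r'/K$ otherwise. In both cases $o(1)\hat r^{-7}=o(1)r'^{-7}$.

Let $\Gamma$ be a core of radius $r'$. Cut it at radius $r$ and apply Lemma 1 with $\psi_X=\psi_{\Gamma_X}$, including the additional potential in $F_{r'}$. To handle $J_{r'}(\Gamma,\sigma_\Gamma)$, use

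$$V_\Gamma\le\widetilde V:=\mathbb E[V_X-\sigma_X*|x|^{-1}],\qquad \Pi^*(\sigma_\Gamma)\ge(\psi_X-\omega)\sigma_\Gamma-\Pi(\psi_X-\omega).$$

The resulting two integrals of $\Pi$ are over subsets of $\Omega_r$. These overlap only in a shell of width $C\theta r'$ at radius $r'$, and by (a) the overlap costs $C\theta r'^{-7}$. Put $\mu_X=\sigma_X+\sigma_\Gamma-\sigma_{\Gamma_X}$. Completing the square and using (10), we obtain

$$\mathcal E_{r'}(\Gamma)\ge\mathbb E[\mathcal E_r(\Gamma_X)+D(\mu_X)]-o(1)r'^{-7}.$$

Thus $E_{r'}$ is finite, and (13) gives

$$\mathbb E[W(\Gamma_X)+D(\mu_X)]\le W(\Gamma)+o(1)r'^{-7}.\tag{14}$$

Next we show that

$$r'\sup_{|x|\ge r'/8}|w_{\Gamma_X}|^2\le\frac CK\big(r'^{-7}+A\,W(\Gamma_X)\big).\tag{15}$$

This is trivial for $r=0$. Otherwise $\ell=\omega^{-1/4}$, provided $K$ is large. Set $t_1=r'\min(c_0/L,1/8)$ and $b=a(2r)^{1/2}/50$, and define

$$\beta(t)=\begin{cases}b\,(t^{-9/2}+4t_1^{-9/2}),&2r\le t\le t_1,\\ 5b\,t_1^{-7/2}/t,&t\ge t_1.\end{cases}$$

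On $[2r,t_1]$ we have $\beta\le at^{-4}/10$ and $\Delta\beta\le\frac{63}4\beta/t^2$. By (9), the derivative of the right side of (8) exceeds $16/t^2$ between $\psi_0-\beta$ and $\psi_0+\beta$. At $t_1$ the slope of $\beta$ jumps downward, and beyond $t_1$ it is harmonic. Hence $\psi_0+\beta$ is a supersolution of (8) and $\psi_0-\beta$ is a subsolution.

If $Y(\Gamma_X)\le c_1r^{-4}$ for a small universal $c_1$, then (c) gives $|w_{\Gamma_X}|\le\beta$ at $|x|=2r$. The same bound then holds outside that sphere. Since $\beta(t_1)\le CK^{-1/2}r'^{-4}$, (15) follows.

If $Y(\Gamma_X)>c_1r^{-4}$, take $\varepsilon\le c_1^2/2$. The induction hypothesis gives $rY^2\le2AW$, and (15) follows from (c).

Finally,

$$w_\Gamma=\mathbb E[w_{\Gamma_X}-\mu_X*|x|^{-1}]-(\widetilde V-V_\Gamma).$$

By Sobolev's inequality, the mean of $|\mu_X*|x|^{-1}|$ over the shell defining $Y(\Gamma)$ is at most $C(D(\mu_X)/r')^{1/2}$.

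Each outer electron contributes at most $C\theta^2r'^2$ to the integral of $\widetilde V-V_\Gamma$ over that shell, and only those with $|x|\ge r'/9$ contribute. Test $\sigma_X\le\sigma_{\Gamma_X}+\mu_X$ with a cutoff and use (a). This bounds their number by $Cr'^{-3}+C(r'D(\mu_X))^{1/2}$. Together with (15), these estimates give

$$r'Y(\Gamma)^2\le C(K^{-1}+\theta^4)r'^{-7}+C\,\mathbb E\Big[\frac AKW(\Gamma_X)+D(\mu_X)\Big].$$

Choose $A$ equal to the last constant $C$, and $K\ge A$ so large that $C/K<\varepsilon/2$. Then (14) closes the induction. ∎

***Fluctuations of the field.*** Different cores also attract through their fluctuating fields. Write $\widehat V(y)=z/|y|-\sum_i|y-x_i|^{-1}$.

**Lemma 3.** *For small $\delta$, every core of radius $r>0$ satisfies*

$$r\,\mathrm{Var}_\Gamma\widehat V(y)\le C(\varepsilon r^{-7}+W(\Gamma))\qquad(|y|=2r).\tag{16}$$

*Proof.* Keep $\sigma=\sigma_\Gamma$ fixed and put $\mathcal G(\Gamma')=F_r(\Gamma')+J_r(\Gamma',\sigma)-E_r$. Then $\mathcal G(\Gamma)=W(\Gamma)$, and by (10),

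$$\mathcal G(\Gamma')\ge W(\Gamma')+D(\sigma-\sigma_{\Gamma'}).$$

Average the harmonic function

$$V_{\Gamma'}=\psi_0+\sigma*|x|^{-1}+w_{\Gamma'}+(\sigma_{\Gamma'}-\sigma)*|x|^{-1}$$

over $B(y,r/2)$. By (12) and Sobolev's inequality, there is a constant $v$, independent of $\Gamma'$, such that $Z=\widehat V(y)-v$ obeys

$$r\langle Z\rangle_{\Gamma'}^2\le C(\varepsilon r^{-7}+\mathcal G(\Gamma')).\tag{17}$$

Localize $\Gamma$ with a smooth partition $\sum_{i\in\mathbb Z}f(Z/b-i)^2=1$, where $\mathrm{supp}\,f\subset(-1,1)$ and $b^2=\varepsilon r^{-8}$. This produces states $\Gamma_i$ with probabilities $p_i$.

The gradient of $Z$ in each electron coordinate is at most $r^{-2}$. So the mean kinetic energy increases by at most $C\langle\mathcal N\rangle r^4/\varepsilon$. The map $\Gamma\mapsto\sum p_i\Gamma_i$ is unital, so the mean entropy decreases by at most

$$-\sum p_i\log p_i\le3+\langle Z^2\rangle^{1/2}/b.$$

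Each $\Gamma_i$ has $\mathrm{Var}\,Z\le b^2$. Applying (17) to these states yields

$$r\langle Z^2\rangle\le C\big[\varepsilon r^{-7}+W(\Gamma)+\langle\mathcal N\rangle r^4/\varepsilon+T+T\langle Z^2\rangle^{1/2}/b\big].$$

By (d), the particle-number term is at most $zr^4/\varepsilon+CrY^2+Cr^9/\varepsilon^2$. Here (7) gives $zr^{11}\le\varepsilon^2$, and (12) controls $rY^2$. Since $T\le r^{-4}$, the thermal terms contribute at most $\frac12r\langle Z^2\rangle+C\varepsilon r^{-7}$. ∎

***Lower bound for bulk matter.*** Choose the radii as follows:

- $r_j=r_*$ if $s_j\ge K_1r_*$;
- $r_j=s_j/2K_1$ if $2K_1z^{-1/3}\le s_j<K_1r_*$;
- $r_j=0$ otherwise.

Let $\zeta_j$ be a smooth cutoff equal to one on $B(R_j,s_j/2)$ and zero outside $B(R_j,s_j)$. By (a), Lemma 1 applies with

$$\psi_X=\psi_0(d)+\sum_j\zeta_j\,w_{\Gamma_j}(\cdot-R_j).$$

Let $\overline U_X$ be the interaction between the mean charges of the cores. We first compare it with $U_X$.

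The fluctuating potential $v_j=(\widehat V_j-V_{\Gamma_j})(\cdot-R_j)$ is harmonic outside core $j$. The charge $\nu_j=-\Delta((1-\zeta_j)v_j)/4\pi$ produces the same field outside $B(R_j,s_j)$, and these balls are disjoint. Hence $U_X-\overline U_X$ is the expectation of

$$D\Big(\sum\nu_j\Big)-\sum D(\nu_j)\ge-\sum D(\nu_j).$$

The exterior Poisson formula on the sphere of radius $2r_j$, together with (16), gives

$$U_X-\overline U_X\ge-C\sum_{r_j>0}\frac{r_j}{s_j}\big(\varepsilon r_j^{-7}+W(\Gamma_j)\big).\tag{18}$$

Next use

$$D(\sigma_X)-\int(V_X-\psi_X)\sigma_X\ge-\frac1{8\pi}\int|\nabla(V_X-\psi_X)|^2.$$

Expand the square by Green's formula, temporarily spreading each nucleus over a small sphere. Expand $D(\sigma_{\Gamma_j})$ in (10) in the same way. The contributions from $B(R_j,s_j/2)$ coincide, because $\psi_X=\psi_{\Gamma_j}(\cdot-R_j)$ there.

Write $\mathcal L(\psi)=|\nabla\psi|^2/8\pi+\Pi(\psi-\omega)$. With $U_X$ replaced by $\overline U_X$, the bracket in (11) is therefore at least $\sum_j(\mathcal E_{r_j}(\Gamma_j)+I_j)$, where

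$$I_j=\int_{|x|>s_j/2}\mathcal L(\psi_{\Gamma_j})-\int_{\mathcal V_j\cap\{|x|>s_j/2\}}\mathcal L(\psi_X).$$

Here $\mathcal V_j$ is the Voronoi cell, and coordinates are centered at $R_j$.

Put $m_j=\sup_{|x|\ge s_j/4}|w_{\Gamma_j}|$. Replacing both potentials in $I_j$ by $\psi_0$ raises $I_j$ by at most $C(q(s_j)m_j+s_jm_j^2)$. For the first integral this follows from convexity and (8), which leave only a boundary term. For the second use (a) and Caccioppoli's inequality $\int|\nabla(\zeta_jw_{\Gamma_j})|^2\le Cs_jm_j^2$.

What remains is the integral of $\mathcal L(\psi_0)$ outside $\mathcal V_j$. If $s_j<z$, this region contains a half-space at distance $s_j$. The integral is then at least $c\gamma(s_j)$, where

$$\gamma(s)=q(s)^2/s .$$

If $s_j=z$, then $\gamma(s_j)\le Ck\le C\ell^{-4}$. In both cases

$$I_j\ge c\gamma(s_j)-Cs_jm_j^2-C\ell^{-4}.$$

By (c) and (12), the terms $s_jm_j^2$ are bounded by errors of the form (18).

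Fix $K_1$ so large that the multiples of $W(\Gamma_j)$ in these errors are absorbed by $\mathcal E_{r_j}(\Gamma_j)-E_{r_j}$. For $r_j>0$ we have $r_j^{-6}/s_j\le C_{K_1}\gamma(s_j)$. So we can fix $\varepsilon$ to absorb the remaining errors in a third of $c\gamma(s_j)$.

If $r_j<r_*$, then $\hat r_j^{-7}\le C_{K_1}\gamma(s_j)$. Another third of $c\gamma(s_j)$ therefore pays for $\mathcal R_j$ and, by (13), for replacing $E_{r_j}$ with $E_{r_*}$. If $r_j=r_*$, then $\mathcal R_j\le C_\theta(kT+\ell^{-4})$.

All the constants can now be fixed universally. Put $G=E_{r_*}-\omega z$ and $\varrho=kT+\ell^{-4}$. For every nuclear configuration we have proved

$$-T\log\mathrm{Tr}_{zN}e^{-H_R/T}\ge N(G-C\varrho)+c\sum_j\gamma(s_j)-P_\omega|\Lambda|.\tag{19}$$

The balls $B(R_j,s_j)$ are disjoint, so $\sum s_j^3\le C|\Lambda|$ for large $\Lambda$. Also $\gamma(s)+Ps^3\ge\min(P,z^{10/3})^{7/10}$. Insert these bounds in (19) and sum over $N$. For $P\ge P_\omega$ the result is

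$$g(3P)\ge G+T\log(P/T)+c\min(P,z^{10/3})^{7/10}-C\varrho.\tag{20}$$

***Upper bound for bulk matter.*** Take a core of radius $r_*$ with $W\le T$. By (12) and (d), its mean particle number is at most $Cz$. The entropy of its particle-number distribution is thus at most $C\log z$. Since $\min_\sigma J_r$ is concave in the core, some component $\Gamma$ with fixed particle number has $W\le CT\log z$.

Then (12) gives $Y\le2\sqrt\varepsilon\,r_*^{-4}$. We may assume that $\varepsilon$ was chosen small enough for (b) to give $\sigma_\Gamma=0$, and for (c) to show that the net charge $k'=z-\mathcal N$ is comparable to $k$. By (d),

$$F(\Gamma)\le E_{r_*}+C\varrho.$$

Averaging $\Gamma$ over rotations does not increase $F$.

Let $s\ge r_*$ and let $M\ge k'$ be an integer. Place a cube of side $s$ in the shell $s<|x|<3s$. Put $k'$ electrons there, in the uniform mixture of Slater determinants formed from its lowest $M$ Dirichlet orbitals. Their kinetic energy is at most $CkM^{2/3}/s^2$, their repulsion is at most $Ck^2/s$, and their entropy is at least $k'\log(M/k')$. Their interaction with the ion is negative. Average again over rotations.

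The resulting atom is neutral and has a radial density. By Newton's theorem, disjoint copies have zero mean interaction. Put one copy in each cell of a cubic lattice of spacing $8s$, and let its center range over a volume $s^3$. For every $P'>0$ this gives

$$g(P')\le G+k'\Big(\omega-T\log\frac M{k'}\Big)+Ck\Big(\frac{M^{2/3}}{s^2}+\frac ks\Big)+512s^3P'-T\log s^3+C\varrho.\tag{21}$$

***Completion of the proof.*** First let $z^{4/11}\le T\le\delta z^{4/3}$ and $P\le cT^{5/2}$, with $c$ small. Define $\omega$ by $P_\omega=P$. Then $\omega/T$ is large, (7) holds, and $k\asymp z_*$. Also $\varrho\le2kT$, because $\ell^{-1}\le z^{1/3}\le T$.

For $0<t\le6$ use (21) with

$$P'=tP,\qquad s^3=kT/P',\qquad M=\lceil s^3T^{3/2}\rceil.$$

We have $s^3T^{3/2}\asymp ke^{\omega/T}/t$ and $k^2\le\omega^{3/2}$. Hence $M\ge k'$ and $s\ge k/T\ge r_*$. Subtracting (20) gives

$$g(tP)-g(3P)\le k'T\log t+CkT.$$

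With $t=6$, (4) gives $1/n\le CkT/P$ at pressure $6P$. With $t$ a sufficiently small constant, it gives $1/n\ge kT/3P$ at pressure $tP$. A bounded change of the pressure changes $z_*$ by a bounded factor. So (2) holds throughout this range, after decreasing $c$.

Next let $\omega=P^{2/5}$, with $\delta^{-1}\max(T,z^{4/11})\le\omega\le cz^{4/3}$. Then (7) holds, $P_\omega\le P$, and $\varrho\le C\omega^{7/4}$. Use (21) with $s=r_*$, $M=k'$ and $P'=6P$, and use (20) at $tP$. The logarithms combine to $T\log(tPr_*^3/T)\ge0$. Therefore

$$g(3tP)-g(6P)\ge(ct^{7/10}-C)P^{7/10}\qquad(1\le t\le z^{10/3}/P).$$

Take $t=1$, and then $t$ a large constant. By (4), $1/n\asymp P^{-3/10}$ at pressure $6P$, which is (2).

The range $\Theta\ge cz^{4/3}$ is covered by (6). If $C_0$ is large, the only remaining states have $T\ge z^{4/11}$ and $cT^{5/2}<P<CT^{5/2}$. There $z_*\Theta$ varies by a bounded factor and $n$ is monotone in $P$, so (2) follows from its validity at the two endpoints. The theorem is proved. ∎

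The limits of the result should be stated. We have not proved that a critical point exists, and $P_c\le n_cT_c$ is a hypothesis in (3). The model is nonrelativistic. The constants are not computed, so (3) gives no numerical prediction for a particular element.

Within these limits, *a critical point with compressibility factor at most one lies below the Thomas–Fermi temperature scale by a factor of order at least $z^{32/33}$*. The exponent $4/11$ is set by the condition $zr^{11}\ll1$ in Lemma 3, where all electrons of a core are counted in the fluctuations of its field. Whether a finer treatment of these van der Waals fluctuations bounds $\tau(z)$ by a constant remains open.

---

[1] S. A. Trigger, *Quantum nature of the critical points of substances*, arXiv:1004.5599 (2010).

[2] E. H. Lieb and J. L. Lebowitz, Adv. Math. **9**, 316 (1972).

[3] C. Hainzl, M. Lewin and J. P. Solovej, Adv. Math. **221**, 488 (2009), arXiv:0806.1709.

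[4] C. Fefferman, Rev. Mat. Iberoamericana **1**, 1 (1985); J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **125**, 153 (1989).

[5] E. H. Lieb and W. Thirring, Phys. Rev. Lett. **35**, 687 (1975).

[6] E. H. Lieb and B. Simon, Adv. Math. **23**, 22 (1977); E. H. Lieb, Rev. Mod. Phys. **53**, 603 (1981).

[7] H. Narnhofer and W. Thirring, Ann. Phys. **134**, 128 (1981); B. Hauksson and J. Yngvason, J. Stat. Phys. **116**, 523 (2004).

[8] J. P. Solovej, Ann. Math. **158**, 509 (2003); see also *A new look at Thomas-Fermi theory*, arXiv:1601.00497.

[9] OpenAI, *Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms*, preprint, github.com/openai/math (2026).

[10] OpenAI, *Generalized ionization energies for full Coulomb atoms*, preprint, github.com/openai/math (2026).

[11] R. P. Feynman, N. Metropolis and E. Teller, Phys. Rev. **75**, 1561 (1949).

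[12] J. R. Baxter, Illinois J. Math. **24**, 645 (1980); E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **118**, 177 (1988).
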